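\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[breaklinks]{hyperref}

\newcommand{\w}{\bm{w}}
\newcommand{\mot}{\bm{o}}
\newcommand{\om}{\omega}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Inc}{\textit{Inco}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On the cartesian product of well partial orderings}
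\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordinal width of a cartesian product is known when the factors are
well-orderings. We give an exact formula for finitely many arbitrary well
partial orderings. Its terms are explicit powers of $\om$, read off the ideals
of the factors, and one remainder per factor, in which all the other factors
are replaced by finite sets.
\end{abstract}

\section{Introduction}

A \emph{well partial order} (wpo) is a poset with no infinite descending chain
and no infinite antichain. Two ordinals attached to a wpo $A$ concern us here.
The \emph{maximal order type} $\mot(A)$ of de Jongh and Parikh (\cite{dJP})
extends the cardinality of a finite poset. The \emph{width} $\w(A)$, studied by
K\v{r}\'i\v{z} and Thomas (\cite{KT}), extends the size of a largest antichain.

The maximal order type of $A\times B$ is the natural product
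$\mot(A)\otimes\mot(B)$. The width of a product is much less understood.
Abraham (\cite{Abr}) computed it for two ordinals, and Aschenbrenner and Pong
(\cite{AP}) for $\Nat^m\times F$ with $F$ finite. D\v{z}amonja, Schmitz and
Schnoebelen (\cite{DSS}) asked for a complete formula for products of wpos.

The strongest answer we know of is due to Vialard (\cite{Via}), who computed
the width of every finite product of ordinals. From this she derived a
sufficient condition for a product of wpos to satisfy $\w=\mot$, and the width
of a family of elementary wpos. A related family is measured in \cite{AHL}.
Vialard also showed that the widths, heights and maximal order types of $A$ and
$B$ do not determine $\w(A\times B)$. A general formula therefore needs finer
information about the factors.

This article finds that information in their \emph{ideals}. For arbitrary wpos
$A_1,\dots,A_n$ we prove that
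\begin{equation}\label{eq-intro}
\w(A_1\times\dots\times A_n)=\max\Bigl(\,\bigoplus_{I\in\F}\mu(I)
\;\oplus\;\w(L_1)\oplus\dots\oplus\w(L_n)\Bigr).
\end{equation}
Here $\F$ is a finite family of ideals $I=I_1\times\dots\times I_n$. The weight
$\mu(I)$ is a power of $\om$, given explicitly by one ordinal and one bit
attached to each $I_i$. The set $L_i$ lies in the product of $A_i$ with a finite
poset. The maximum ranges over the choices allowed by four compatibility
conditions, and a recursion with finitely many steps finds an optimal choice.
The same formula holds for every convex subset of the product.

Thus the question of \cite{DSS} is reduced to products with at most one infinite
factor. We do not evaluate the remainders $\w(L_i)$ in full generality: they
include the widths of the factors themselves, and every general formula has to
account for such terms (Remark~\ref{rem-remainder}). We do eliminate them for
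large classes of wpos, including all wpos of finite width. We also obtain a
closed formula for $\w(A\times\Nat^m)$ with $A$ arbitrary, and a necessary and
sufficient condition for $\w=\mot$.

\subsection{Outline of the article}

Section~\ref{sec-prelim} collects the known results that we use and the basic
properties of ideals. Section~\ref{sec-lower} turns families of ideals into
lower bounds on the width.

The main result is proved in two steps. Section~\ref{sec-local} computes the
weight of a product of ideals. Section~\ref{sec-global} assembles these weights
into Equation~\eqref{eq-intro}.

Section~\ref{sec-app} contains the applications.

\section{Preliminaries}\label{sec-prelim}

We work with partial orders. The results pass to well quasi-orders by taking
quotients. We write $\om^m$ for the ordinal and $\Nat^m$ for the cartesian
product of $m$ copies of $\om$.

\subsection{Width and maximal order type}

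Subsets of a wpo $X$ carry the induced order. We write $x\perp y$ for
incomparability, and $S\perp T$ when $x\perp y$ for all $x\in S$ and $y\in T$.
For a relation $*$, let $S_{*x}\eqdef\{y\in S: y*x\}$, and let
$S_{\perp Y}\eqdef\{x\in S:\{x\}\perp Y\}$. A set $S$ is \emph{convex} if
$x\le y\le z$ and $x,z\in S$ imply $y\in S$. Downsets, upsets and intersections
of convex sets are convex.

Let $\Inc(S)$ be the tree of finite sequences of pairwise incomparable elements
of $S$, rooted at the empty sequence. Then $\w(S)$ is the rank of the root, and
a node enumerating the antichain $Y$ has rank $\w(S_{\perp Y})$. Both invariants
satisfy a residual equation (see \cite{DSS}):
\begin{equation}\label{eq-res}
\w(S)=\sup_{x\in S}\bigl(\w(S_{\perp x})+1\bigr),\qquad
\mot(S)=\sup_{x\in S}\bigl(\mot(S_{\not\ge x})+1\bigr).
\end{equation}

By a subtree we mean a non-empty set of nodes closed under prefixes.

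\begin{lemma}\label{lem-trees}
\textup{(a)} The rank of a finite union of subtrees of $\Inc(S)$ is the largest
of their ranks.
\textup{(b)} If $\w(S)=\beta+\rho$, the nodes of $\Inc(S)$ of rank at least
$\beta$ form a subtree of rank $\rho$.
\end{lemma}
\begin{proof}
Use well-founded induction on nodes. In (a), the rank of a node in the union is
the largest of its ranks in the subtrees containing it, because a supremum
commutes with a finite maximum. In (b), a node of rank $\beta+\xi$ receives rank
$\xi$ in the subtree.
\end{proof}

The natural sum $\oplus$ is strictly increasing in each argument, and a finite
natural sum of ordinals below $\om^\gamma$ stays below $\om^\gamma$. We denote
by $[\alpha]_\gamma$ the sum of the terms of the Cantor normal form of $\alpha$
whose exponent is at least $\gamma$. This operation is monotone, and
$[\alpha\oplus\beta]_\gamma=[\alpha]_\gamma\oplus[\beta]_\gamma$.

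\subsection{State of the art}

The following facts come from \cite{dJP,KT,AB}; see \cite{DSS} for a survey.
We use them without further reference.

\begin{lemma}\label{lem-known}
Let $A,B$ be wpos and $S,T\subseteq A$.
\begin{itemize}
\item $\mot(A)$ is the largest order type of a linear extension of $A$, and
$\w(A)\le\mot(A)$. Neither invariant increases when we pass to a subset or add
comparabilities.
\item $\w(S\cup T)\le\w(S)\oplus\w(T)$, with equality if $S\perp T$. The same
holds for $\mot$.
\item The lexicographic sum satisfies $\w(A+B)=\max(\w(A),\w(B))$.
\item If $D$ is a downset of $A$, then $\mot(D)+\mot(A\setminus D)\le\mot(A)$.
In particular $\mot(D)<\mot(A)$ if $D\ne A$.
\item $A\times B$ is a wpo and $\mot(A\times B)=\mot(A)\otimes\mot(B)$.
\end{itemize}
\end{lemma}

The proof of our main result relies on one earlier computation of the width of
a product.

\begin{theorem}[\cite{Abr}, see Lemma 4.1 of \cite{Via}]\label{thm-abraham}
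Let $\alpha,\beta\ge1$. If both are infinite, then
$\w(\om^\alpha\times\om^\beta)=\om^{\alpha\oplus\beta}$. Otherwise
$\alpha\oplus\beta$ is a successor $\tau+1$, and
$\w(\om^\alpha\times\om^\beta)=\om^\tau$.
\end{theorem}

For comparison, we recall the formula that we generalise (Theorem 5.1 of
\cite{Via}). Cut each of $n$ infinite ordinals into the successive indecomposable
terms of its Cantor normal form. This cuts their product into \emph{slices}. The
width of the product is the natural sum of the widths of the \emph{grounded}
slices, those that use the first term of at least one factor.

\subsection{Ideals and their tails}

An \emph{ideal} of a wpo $X$ is a non-empty directed downset. It is
\emph{principal} if it has a greatest element. Three facts are standard (see
\cite{GHK}). Every wpo is a finite union of ideals. An ideal included in a
finite union of downsets is included in one of them. The ideals of a finite
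product are the products of ideals.

A \emph{tail} of an ideal $I$ is a non-empty subset of $I$ that is upward closed
in $I$. Examples are $I_{\ge x}$ for $x\in I$, and $I\setminus D$ for a downset
$D\not\supseteq I$. A finite intersection of tails of $I$ is a tail of $I$. A
tail $T$ is convex and directed, and $\dn T=I$. Conversely, every non-empty
convex directed set is a tail of its downward closure.

We say that $I$ \emph{lives in} $S$ if $S$ contains a tail of $I$. An ideal that
lives in two sets lives in their intersection, and an ideal lives in an upset
iff it meets it. In a product, every tail contains a product of tails. Hence
$\prod_i I_i$ lives in $\prod_i S_i$ iff each $I_i$ lives in $S_i$.

For ideals $I,J$, we write $I\ll J$ if some element of $J$ is an upper bound of
$I$. This is the way-below relation of domain theory. It is transitive and
implies $I\subseteq J$. It is computed componentwise in a product, and $I\ll I$
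holds only for principal $I$.

We write $x\perp I$ if $x$ is neither an element nor an upper bound of $I$. For
a set $\F$ of ideals, let
\[
S_{\perp\F}\eqdef\{x\in S: x\perp I\text{ for all }I\in\F\},
\qquad S_{\perp I}\eqdef S_{\perp\{I\}}.
\]
These sets are convex when $S$ is.

\begin{lemma}\label{lem-perp}
\textup{(a)} If $x\perp I$, then $I$ lives in $X_{\perp x}$. Otherwise some tail
of $I$ is disjoint from $X_{\perp x}$.

\textup{(b)} If $J\not\subseteq I$ and $I\not\ll J$, then $J$ lives in
$X_{\perp I}$. Otherwise some tail of $J$ is disjoint from $X_{\perp I}$, so $J$
does not live there.
\end{lemma}
\begin{proof}
(a) If $x\perp I$, the tail $I\setminus\dn x$ lies in $X_{\perp x}$. If
$x\in I$, take the tail $I_{\ge x}$. If $x$ bounds $I$, take $I$.

(b) In the first case the tail $J\setminus I$ lies in $X_{\perp I}$. If
$J\subseteq I$, take the tail $J$. If $x\in J$ bounds $I$, take $J_{\ge x}$.
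\end{proof}

The next lemma is a form of the well-known compactness of the space of ideals
(see \cite{CP}).

\begin{lemma}[Covering]\label{lem-cover}
\textup{(a)} Let $S$ be convex, and choose a tail $T_I$ of each ideal $I$ living
in $S$. Then finitely many of the $T_I$ cover $S$.

\textup{(b)} An ideal that lives in a finite union of convex sets lives in one
of them.
\end{lemma}
\begin{proof}
(a) We use induction on $\mot(S)$, the empty case being trivial. Write the wpo
$S$ as a union of its own ideals $K_1,\dots,K_m$, with $m$ least. Then
$K_1\setminus(K_2\cup\dots\cup K_m)$ is a tail of $I=\dn K_1$. Pick $x$ in its
intersection with $T_I$. An element of $S$ above $x$ belongs to none of
$K_2,\dots,K_m$, so it lies in $I_{\ge x}\subseteq T_I$. The induction
hypothesis applies to the convex set $S_{\not\ge x}$.

(b) Let $T$ be a tail of $I$ covered by convex sets $K_1,\dots,K_m$. Then
$I=\bigcup_j\dn(T\cap K_j)$, so $I=\dn(T\cap K_j)$ for some $j$. For
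$x\in T\cap K_j$, convexity gives $I_{\ge x}\subseteq K_j$.
\end{proof}

\begin{definition}
The \emph{weight} $\mu(I)$ and the \emph{degree} $d(I)$ of an ideal $I$ are
given by
\[
\mu(I)\eqdef\min_T\w(T),\qquad \om^{d(I)}\eqdef\min_T\mot(T),
\]
where $T$ ranges over the tails of $I$. Thus $\mu(I)\le\om^{d(I)}$. We say that
$I$ is \emph{full} when equality holds.
\end{definition}

\begin{lemma}\label{lem-degree}
The degree is well defined, and $d(I)=0$ iff $I$ is principal. We have
$d(\prod_iI_i)=\bigoplus_i d(I_i)$. If $T$ is a tail of $I$ with
$\mot(T)=\om^{d(I)}$, then every ideal $J\ne I$ living in $T$ has $d(J)<d(I)$.
\end{lemma}
\begin{proof}
Let $T$ be a tail of least maximal order type. Write $\mot(T)=\beta+\om^\alpha$,
and cut a linear extension of this type into an initial part of type $\beta$
and a final part $U$. Then $U$ is a tail and $\beta+\mot(U)\le\mot(T)$, so
$\mot(U)\le\om^\alpha$. By minimality, $\mot(T)=\om^\alpha$.

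An ideal has a one-element tail iff it is principal. The product formula holds
because every tail of $\prod_iI_i$ contains a product of tails of least maximal
order type. Finally, if $J\ne I$ lives in $T$, then $J\subsetneq I$. So
$J\cap T$ is a proper downset of $T$, and it contains a tail of $J$.
\end{proof}

\begin{remark}\label{rem-local}
If $K\subseteq X$ is convex, then $I\mapsto I\cap K$ is an order isomorphism from
the ideals living in $K$ to the ideals of the wpo $K$. The tails of $I\cap K$
are the tails of $I$ included in $K$. So weights, degrees, and all the notions
defined below from tails can be computed in $K$ or in $X$ indifferently.
\end{remark}

\section{Lower bounds from families of ideals}\label{sec-lower}

In this section $S$ is a subset of an arbitrary wpo.

\subsection{Free families}

The first lemma is the mechanism behind the quasi-incomparable families of
Vialard (Lemma 3.1 of \cite{Via}).

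\begin{lemma}\label{lem-concat}
Let $T\subseteq S$. If $\w(S_{\perp Y})\ge\beta$ for every antichain
$Y\subseteq T$, including the empty one, then $\w(S)\ge\beta+\w(T)$.
\end{lemma}
\begin{proof}
We use induction on $\w(T)$. The case $T=\emptyset$ is the hypothesis. For
$x\in T$, the sets $T_{\perp x}\subseteq S_{\perp x}$ satisfy the hypothesis, so
$\w(S_{\perp x})\ge\beta+\w(T_{\perp x})$. Now apply Equation~\eqref{eq-res}.
\end{proof}

A finite set of ideals is \emph{free} if no two distinct members satisfy
$I\ll J$. Its members may well be included in one another.

\begin{lemma}\label{lem-free}
Let $\F$ be a free set of $k$ ideals that live in $S$ and have weight at least
$\om^\gamma$. Then $\w(S)\ge\om^\gamma\cdot k$.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $J\in\F$ be maximal for inclusion, and let
$\F'=\F\setminus\{J\}$. By Lemma~\ref{lem-perp}(b), $J$ has a tail
$T\subseteq S_{\perp\F'}$. For every finite $Y\subseteq T$, the members of $\F'$
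live in $S_{\perp Y}$ by Lemma~\ref{lem-perp}(a). Hence
$\w(S_{\perp Y})\ge\om^\gamma\cdot(k-1)$. Since $\w(T)\ge\om^\gamma$,
Lemma~\ref{lem-concat} concludes.
\end{proof}

\subsection{Admissible pairs}

We now allow different weights, together with an additional set of points.

\begin{definition}\label{def-adm}
Let $\F$ be a finite set of ideals that live in $S$ and whose weights are powers
of $\om$. The pair $(\F,L)$ is \emph{admissible in $S$} if:
\begin{itemize}
\item[(A1)] $\F$ is free;
\item[(A2)] $\mu(I)\ge\mu(J)$ whenever $I,J\in\F$ and $I\subseteq J$;
\item[(A3)] $L\subseteq S_{\perp\F}$;
\item[(A4)] each $I\in\F$ has an element $x$ such that $\w(L_{\ge x})<\mu(I)$.
\end{itemize}
Its \emph{value} is $v(\F,L)\eqdef\bigl(\bigoplus_{I\in\F}\mu(I)\bigr)\oplus\w(L)$.
\end{definition}

Admissibility is preserved when $\F$ or $L$ is replaced by a subset.

\begin{proposition}\label{prop-lower}
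If $(\F,L)$ is admissible in $S$, then $\w(S)\ge v(\F,L)$.
\end{proposition}
\begin{proof}
We use induction on $v=v(\F,L)$, for all $S$ at once. The case $\F=\emptyset$ is
clear. Otherwise let $\om^\gamma$ be the least weight in $\F$. Write
$\w(L)=\lambda+\rho$ with $\lambda=[\w(L)]_\gamma$ and $\rho<\om^\gamma$. Then
$v=[v]_\gamma+\rho$.

Suppose that $\rho>0$. For each $\rho'<\rho$ there is $y\in L$ with
$\lambda+\rho'\le\w(L_{\perp y})<\w(L)$. By (A3) and Lemma~\ref{lem-perp}(a),
the pair $(\F,L_{\perp y})$ is admissible in $S_{\perp y}$. By induction,
$\w(S)>\w(S_{\perp y})\ge[v]_\gamma+\rho'$. Therefore $\w(S)\ge v$.

Suppose that $\rho=0$. Choose $J$ maximal for inclusion among the members of
$\F$ of weight $\om^\gamma$. By (A2), $J$ is maximal in $\F$. Take $x\in J$ as in
(A4), and let $\F'=\F\setminus\{J\}$ and $L'=L_{\not\ge x}$. From
$\w(L)\le\w(L')\oplus\w(L_{\ge x})$ and $\w(L_{\ge x})<\om^\gamma$ we get
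$\w(L')=\w(L)$. Hence $v=v(\F',L')+\om^\gamma$.

By Lemma~\ref{lem-perp}(b), $J$ has a tail
$T\subseteq J_{\ge x}\cap S_{\perp\F'}$. No element of $L'$ is above $x$ or
belongs to $J$, so $T\perp L'$. Thus $(\F',L')$ is admissible in $S_{\perp Y}$
for every finite $Y\subseteq T$. The induction hypothesis and
Lemma~\ref{lem-concat} give $\w(S)\ge v(\F',L')+\w(T)\ge v$.
\end{proof}

\section{Product of ideals}\label{sec-local}

Let $X=A_1\times\dots\times A_n$ be a product of wpos. An ideal
$I_1\times\dots\times I_n$ of $X$ is \emph{spread} if at least two of the $I_i$
are non-principal. In this section we compute the weight of a spread ideal. We
also show that its width is concentrated at its top, in the following sense.

\begin{definition}
A tail $C$ of an ideal $I$ is a \emph{cell} if $\w(C)$ is a power of $\om$ and
$\w(C\setminus T)<\w(C)$ for every tail $T$ of $I$.
\end{definition}

\begin{lemma}\label{lem-cell}
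Let $C$ be a cell of $I$. Every tail of $I$ included in $C$ is a cell of the same
width, and $\mu(I)=\w(C)$. Every ideal $J\ne I$ living in $C$ has
$\mu(J)<\mu(I)$.
\end{lemma}
\begin{proof}
For a tail $T$, the inequality $\w(C)\le\w(C\cap T)\oplus\w(C\setminus T)$ forces
$\w(C\cap T)=\w(C)$. This gives the first assertion. An ideal $J\neq I$ living in
$C$ is a proper subset of $I$, and it lives in $C\setminus T$ for the tail
$T=I\setminus J$.
\end{proof}

Besides the degrees of the components, we need one bit of information about each
of them. It is defined by recursion on the degree.

\begin{definition}\label{def-fat}
An ideal $I$ is \emph{fat} if it is non-principal and at least one of the
following holds:
\begin{itemize}
\item $I$ is full;
\item $d(I)=\beta+1$, and a fat ideal of degree $\beta$ lives in every tail of
$I$.
\end{itemize}
A tail $T$ of $I$ is \emph{pure} if $\mot(T)=\om^{d(I)}$ and, unless $I$ is fat,
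no fat ideal $J$ with $d(J)+1=d(I)$ lives in $T$. A wpo is \emph{pure} if it is
an ideal and a pure tail of itself.
\end{definition}

By these definitions, every tail of an ideal contains a pure tail. A pure tail
of a principal ideal is a singleton.

\begin{example}\label{ex-H}
A wpo of finite width has no non-principal full ideal, hence no fat ideal. So
the ordinals $\om^\alpha$ are pure. Following \cite{Via}, let $H$ be the
lexicographic sum of antichains of sizes $1,2,3,\dots$ It is pure and full, of
degree $1$, hence fat. The sum $H\cdot\om=H+H+\cdots$ has degree $2$ and weight
$\om$. It is fat without being full.
\end{example}

\begin{lemma}\label{lem-fat}
Let $K$ be a fat ideal of degree $\alpha$, and let $1\le m<\om$. Then
$\w(T\times\om^m)\ge\om^{\alpha+m}$ for every tail $T$ of $K$.
\end{lemma}
\begin{proof}
Assume first that $K$ is full. (This case also follows from the bound for
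transferable wpos, Theorem 4.16 of \cite{DSS}.) We prove the inequality for all
$m\ge0$ by induction. For $m=0$ it is fullness. Suppose that it holds for $m$.
Every tail of the ordinal $\om^m\cdot i$, where $1\le i<\om$, contains a copy of
$\om^m$. So the ideals $K\times(\om^m\cdot i)$ have weight at least
$\om^{\alpha+m}$. They live in $T\times\om^{m+1}$, and any $k$ of them form a
free set because $K\not\ll K$. Lemma~\ref{lem-free} gives
$\w(T\times\om^{m+1})\ge\om^{\alpha+m}\cdot k$ for every $k$, as required.

For the general case we use induction on $\alpha$. If $K$ is not full, then
$\alpha=\beta+1$ and infinitely many fat ideals of degree $\beta$ live in $T$.
Indeed, removing finitely many of them from $T$ leaves a tail of $K$, in which
another one lives. For each such ideal $J$, the ideal $J\times\om^m$ has weight at
least $\om^{\beta+m}$ by induction. Any $k$ of these ideals form a free set
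because $\om^m\not\ll\om^m$. By Lemma~\ref{lem-free},
$\w(T\times\om^m)\ge\om^{\beta+m}\cdot\om=\om^{\alpha+m}$.
\end{proof}

\begin{theorem}\label{thm-local}
Let $I=I_1\times\dots\times I_n$ be spread, and let $\sigma=\bigoplus_i d(I_i)$.
Consider the condition
\begin{itemize}
\item[$(*)$] two of the $I_i$ have infinite degree, or one of them is fat and
all the others have finite degree.
\end{itemize}
If $(*)$ holds, then $\mu(I)=\om^\sigma$. Otherwise $\sigma$ is a successor
$\tau+1$, and $\mu(I)=\om^\tau$. In both cases, every product of pure tails of
$I_1,\dots,I_n$ is a cell.
\end{theorem}

For ordinals there are no fat ideals, and these are the values in Theorem 4.2 of
\cite{Via}.

\begin{proof}
Let $\alpha_i=d(I_i)$ and let $C=C_1\times\dots\times C_n$ be a product of pure
tails. If $(*)$ fails, some $\alpha_i$ is finite and positive, so $\sigma$ is
indeed a successor $\tau+1$. Put $\eta=\sigma$ if $(*)$ holds and $\eta=\tau$
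otherwise. It suffices to prove that
\begin{equation}\label{eq-goal}
\w(C)\ge\om^\eta\qquad\text{and}\qquad
\w(C_{\not\ge x})<\om^\eta\ \text{ for all }x\in C.
\end{equation}
Then $\w(C)=\om^\eta$ by Equation~\eqref{eq-res}, and $C$ is a cell because every
tail of $I$ contains some $C_{\ge x}$ with $x\in C$.

\medskip
We start with the lower bound. Take $i$ with $\alpha_i\ge1$ and let
$\beta=\bigoplus_{j\ne i}\alpha_j\ge1$. Replacing first $\prod_{j\ne i}C_j$ and
then $C_i$ by a maximal linear extension gives
\[
\w(C)\ge\w(C_i\times\om^\beta)\ge\w(\om^{\alpha_i}\times\om^\beta).
\]
If we can choose $i$ with $I_i$ fat and $\beta$ finite, we apply
Lemma~\ref{lem-fat} to the middle term. In all other cases we choose $\alpha_i$
largest and apply Theorem~\ref{thm-abraham} to the last term.

\medskip
We turn to the upper bound. If $(*)$ holds, then
$\w(C_{\not\ge x})\le\mot(C_{\not\ge x})<\mot(C)=\om^\sigma$.

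When $(*)$ fails, we use induction on $\sigma$. The set $C_{\not\ge x}$ is convex
and $I$ does not live in it. By Lemma~\ref{lem-cover}(a), it is enough to show
that $\mu(J)<\om^\tau$ for every ideal $J=\prod_iJ_i\ne I$ living in $C$. By
Lemma~\ref{lem-degree}, $d(J_i)<\alpha_i$ whenever $J_i\ne I_i$, so
$d(J)\le\tau$. If $d(J)<\tau$ we are done. Otherwise there is exactly one index
$j$ with $J_j\ne I_j$, and $d(J_j)+1=\alpha_j$. There are two cases.
\begin{itemize}
\item $J$ is spread. We check that $(*)$ fails for $J$. The infinite degrees of
$J$ and $I$ occur at the same indices, so $J$ has at most one. Suppose that $J_i$
is fat and the other degrees are finite. Then $I_i$ is not fat, since $(*)$
fails for $I$. Hence $i=j$, which contradicts the purity of $C_j$. By induction,
$\mu(J)<\om^{d(J)}=\om^\tau$.
\item $J$ is not spread. Then $\alpha_j=1$, and there is exactly one index
$i\ne j$ with $I_i$ non-principal. We have $\alpha_i=\tau$ and
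$\mu(J)=\mu(I_i)$. As $(*)$ fails, $I_i$ is not fat, hence not full. So
$\mu(J)<\om^\tau$.
\end{itemize}
This proves \eqref{eq-goal}.
\end{proof}

\begin{corollary}\label{cor-strict}
If $I=I_1\times\dots\times I_n$ is spread, then $\mu(I)$ is infinite and
$\mu(I_i)<\mu(I)$ for every $i$.
\end{corollary}
\begin{proof}
The weight is infinite because $\sigma\ge2$. Let $C$ be a product of pure tails,
and let $C'\subseteq C$ be a copy of $C_i$ obtained by fixing the other
coordinates. Some $I_j$ with $j\ne i$ is non-principal, so some tail of $I$ is
disjoint from $C'$. As $C$ is a cell, $\mu(I_i)\le\w(C')<\mu(I)$.
\end{proof}

\section{Product of arbitrary wpos}\label{sec-global}

We keep $X=A_1\times\dots\times A_n$. A \emph{line of direction $i$} is a subset
of $X$ obtained by fixing all coordinates except the $i$-th. A set is
\emph{thin} if finitely many lines cover it, and \emph{$i$-thin} if they can all
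be taken of direction $i$. An $i$-thin set is thus a subset of the product of
$A_i$ with a finite poset.

\begin{theorem}[Cartesian product of wpos]\label{thm-main}
Let $A_1,\dots,A_n$ be any wpos, and let $S$ be a convex subset of their product
$X$, for instance $X$ itself. Then
\[
\w(S)=\max\Bigl(\,\bigoplus_{I\in\F}\mu(I)\;\oplus\;
\w(L_1)\oplus\dots\oplus\w(L_n)\Bigr).
\]
The maximum is over the finite sets $\F$ of spread ideals and the $i$-thin sets
$L_i$ such that $L_i\perp L_j$ for $i\ne j$ and $(\F,L_1\cup\dots\cup L_n)$ is
admissible in $S$. The weights $\mu(I)$ are given by Theorem~\ref{thm-local}.
\end{theorem}

An optimal choice is produced by the following recursion.

\begin{theorem}\label{thm-rec}
Let $S\subseteq X$ be convex. If no spread ideal lives in $S$, then $S$ is thin.
Otherwise the spread ideals living in $S$ have a largest weight $\om^\gamma$, and
the set $\M$ of those with this weight is finite. If $k$ is the largest size of
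a free subset of $\M$, then
\begin{equation}\label{eq-rec}
\w(S)=(\om^\gamma\cdot k)\;\oplus\;
\max\bigl\{\w(S_{\perp\F}):\F\subseteq\M\text{ free},\ |\F|=k\bigr\}.
\end{equation}
For each such $\F$, the spread ideals living in $S_{\perp\F}$ have weight less
than $\om^\gamma$.
\end{theorem}

The recursion branches finitely and $\gamma$ decreases along each branch. By
K\H{o}nig's lemma it has finitely many steps in all.

We need three lemmas. The first proves Equation~\eqref{eq-rec} when the heaviest
cells are incomparable to the rest of $S$, apart from a set of small width. The
second supplies this hypothesis, which is not obvious because $S$ may contain
lines much wider than all its cells. The third deals with thin sets.

\subsection{Removing the heaviest cells}

\begin{lemma}\label{lem-descent}
In any wpo, let $\M$ be a finite non-empty set of ideals, and suppose that each
$I\in\M$ has a cell $C_I$ of width $\om^\gamma$, where $\gamma\ge1$. Let
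$C=\bigcup_{I\in\M}C_I$ and $S=C\cup N\cup R$, where $\w(N)<\om^\gamma$ and
$R\perp C$. Then Equation~\eqref{eq-rec} holds, with $k$ the largest size of a
free subset of $\M$.
\end{lemma}
\begin{proof}
Write $[\alpha]$ for $[\alpha]_\gamma$. Call a set \emph{small} if its width is
less than $\om^\gamma$; a finite union of small sets is small. For an antichain
$Y\subseteq S$, let
\[
\M_Y\eqdef\{I\in\M: y\perp I\text{ for all }y\in Y\},
\]
and let $k(Y)$ be the largest size of a free subset of $\M_Y$.

\medskip
We first show that $[\w(C_{\perp Y})]=\om^\gamma\cdot k(Y)$. The members of $\M_Y$
live in $C_{\perp Y}$, so Lemma~\ref{lem-free} gives the lower bound.

For the upper bound we group cells into lexicographic sums, as is done for slices
in \cite{Via}. For $J\in\M$, let $C'_J$ be the set of elements of $C_J$ that
bound every $I\in\M$ with $I\ll J$. It is a tail, so $C_J\setminus C'_J$ is small.
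The members of $\M$ are non-principal, so $\ll$ is a strict partial order on $\M$.
By Dilworth's theorem (\cite{Dil}), $\M_Y$ is a union of $k(Y)$ chains for $\ll$.
Along each chain the sets $C'_J$ form a lexicographic sum, whose width is
$\om^\gamma$. Finally, for $I\notin\M_Y$, the set $(C_I)_{\perp Y}$ misses a tail
of $I$ by Lemma~\ref{lem-perp}(a), so it is small. Thus $C_{\perp Y}$ is covered
by $k(Y)$ sets of width $\om^\gamma$ and a small set.

Since $N$ is small and $R\perp C$, it follows that
\begin{equation}\label{eq-top}
[\w(S_{\perp Y})]=(\om^\gamma\cdot k(Y))\oplus[\w(R_{\perp Y})].
\end{equation}

\medskip
Next, let $\F\subseteq\M$ be free of size $k$. By maximality, for each $J\in\M$
there is $I\in\F$ with $J\subseteq I$ or $I\ll J$. By Lemma~\ref{lem-perp}(b),
$S_{\perp\F}$ misses a tail of $J$. Hence $S_{\perp\F}\cap C$ is small. Moreover
$R\subseteq S_{\perp\F}$, by $R\perp C$ and Lemma~\ref{lem-perp}(a). So
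$S_{\perp\F}$ is the union of $R$ and a small set, and
\begin{equation}\label{eq-rest}
[\w((S_{\perp\F})_{\perp Y})]=[\w(R_{\perp Y})].
\end{equation}

\medskip
Let $r=[\w(R)]$ and $\beta=(\om^\gamma\cdot k)\oplus r$. Taking $Y=\emptyset$ in
\eqref{eq-top} and \eqref{eq-rest}, we can write
\[
\w(S)=\beta+\rho,\qquad \w(S_{\perp\F})=r+\rho_\F,\qquad
\text{with }\rho,\rho_\F<\om^\gamma.
\]
By \eqref{eq-top}, an antichain $Y\subseteq S$ satisfies
$\w(S_{\perp Y})\ge\beta$ iff $k(Y)=k$ and $[\w(R_{\perp Y})]=r$. By
\eqref{eq-rest}, this happens iff there is a free $\F\subseteq\M$ of size $k$ such
that
\[
Y\subseteq S_{\perp\F}\qquad\text{and}\qquad\w((S_{\perp\F})_{\perp Y})\ge r.
\]
In other words, the nodes of rank at least $\beta$ in $\Inc(S)$ are exactly the
nodes of rank at least $r$ in one of the finitely many trees $\Inc(S_{\perp\F})$.
Lemma~\ref{lem-trees} yields $\rho=\max_\F\rho_\F$, which is
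Equation~\eqref{eq-rec}.
\end{proof}

\subsection{Thin sets}

\begin{lemma}\label{lem-line}
Let $S\subseteq X$ be convex, and suppose that all spread ideals living in $S$
have weight at most $\om^\gamma$. Let $I$ be one of them, and let $L\subseteq S$
be thin. Then $I$ has a tail $T$ such that the points of $L$ comparable to some
point of $T$ form a set of width less than $\om^\gamma$.
\end{lemma}
\begin{proof}
As tails can be intersected, we may assume that $L$ is the intersection of $S$
with one line, say $A_1\times\{b\}$ with $b\in A_2\times\dots\times A_n$. Write
$I=I_1\times J$. Since $I$ is spread, $J$ is non-principal. Choose a tail
$T=T_1\times T'\subseteq S$ of $I$, with $T'\perp\{b\}$ if $b\perp J$, and with
$T'\subseteq J_{>b}$ if $b\in J$.

Let $P$ be the set of $p\in A_1$ such that $(p,b)$ lies in $S$ and is comparable
to a point of $T$. We claim that $P$ is convex and that $P\times T'\subseteq S$.
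\begin{itemize}
\item If $b\perp J$, then $P$ is empty.
\item If $b\in J$, then $P=\{p\in I_1:(p,b)\in S\}$. For $p\in P$ and $c\in T'$
there is $t\in T_1$ with $(p,b)\le(p,c)\le(t,c)$.
\item If $b$ bounds $J$, then $b\notin J$ and
$P=\{p\in\up T_1:(p,b)\in S\}$. For $p\in P$ and $c\in T'$ there is $t\in T_1$
with $(t,c)\le(p,c)\le(p,b)$.
\end{itemize}
In each case the claim follows from the convexity of $S$.

Let $K$ be an ideal of $A_1$ living in $P$. If $K$ is principal, then
$\mu(K)=1<\mu(I)\le\om^\gamma$. Otherwise $K\times J$ is spread and lives in $S$,
so $\mu(K)<\mu(K\times J)\le\om^\gamma$ by Corollary~\ref{cor-strict}. By
Lemma~\ref{lem-cover}(a), finitely many sets of width less than $\om^\gamma$ cover
$P$. Hence $\w(P)<\om^\gamma$.
\end{proof}

\begin{lemma}\label{lem-split}
Every thin set $L$ has pairwise incomparable subsets $L_1,\dots,L_n$ such that
$L_i$ is $i$-thin and $\w(L)=\w(L_1)\oplus\dots\oplus\w(L_n)$.
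\end{lemma}
\begin{proof}
Fix finitely many lines covering $L$, each with its direction, and assign each
point of $L$ to one of these lines containing it. Let $E_i\subseteq A_i$ be the
finite set of $i$-th coordinates of the chosen lines whose direction is not $i$.
Partition $L$ into finitely many \emph{pieces} as follows. Two points are in the
same piece if they are assigned to the same line, of direction $i$ say, and their
$i$-th coordinates compare in the same way with each element of $E_i$.

Let $x$ and $y$ lie in pieces of different directions. For every $j$, at least one
of $x_j,y_j$ is a fixed coordinate of its line and belongs to $E_j$. So the way
$x_j$ compares with $y_j$ depends only on the two pieces. In particular, if
$x\perp y$, then the two pieces are incomparable.

Consider the unions $L'$ of pieces in which any two pieces of different directions
are incomparable. There are finitely many, and every antichain of $L$ lies in one
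of them. By Lemma~\ref{lem-trees}(a), one of them satisfies $\w(L')=\w(L)$. Let
$L_i$ be the union of its pieces of direction $i$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm-rec}]
Every ideal living in $S$ has a tail included in $S$ that is a product of pure
tails. By Lemma~\ref{lem-cover}(a), $S$ is a finite union of such products, at
most one for each ideal. Those of spread ideals are cells by
Theorem~\ref{thm-local}, and each of the others lies in a line. This proves the
first assertion.

A spread ideal cannot live in a line. So by Lemma~\ref{lem-cover}(b), every spread
ideal living in $S$ lives in one of these finitely many cells. By
Lemma~\ref{lem-cell}, it is either the ideal of that cell or lighter than it.
Hence the largest weight $\om^\gamma$ exists, $\M$ is finite, and
\[
S=\bigcup_{I\in\M}C^0_I\;\cup\;N_0\;\cup\;L,
\]
where $C^0_I$ is a cell of $I$, $\w(N_0)<\om^\gamma$, and $L$ is thin. By
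Corollary~\ref{cor-strict}, $\gamma\ge1$.

For $I\in\M$, let $C_I$ be the intersection of $C^0_I$ with the tail that
Lemma~\ref{lem-line} gives for $I$ and $L$. It is a cell of width $\om^\gamma$. Let
$C=\bigcup_IC_I$, let $R=L_{\perp C}$, and let $N$ be the union of $N_0$, the sets
$C^0_I\setminus C_I$, and $L\setminus R$. Then $S=C\cup N\cup R$ and
$\w(N)<\om^\gamma$. Lemma~\ref{lem-descent} gives Equation~\eqref{eq-rec}.

Finally, suppose that some $J\in\M$ lives in $S_{\perp\F}$. By
Lemma~\ref{lem-perp}(b), $\F\cup\{J\}$ is then a free set of size $k+1$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-lower}, every value under the maximum is at most $\w(S)$.
By Lemma~\ref{lem-split}, it remains to find an admissible pair $(\F,L)$ of value
$\w(S)$ in which $L$ is thin and the members of $\F$ are spread.

If no spread ideal lives in $S$, take $(\emptyset,S)$. Otherwise we use induction
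on the largest weight $\om^\gamma$ of Theorem~\ref{thm-rec}. Let $\F_0$ attain the
maximum in Equation~\eqref{eq-rec}, and let $(\F_1,L)$ be a pair of the required
kind for the convex set $S_{\perp\F_0}$. We claim that $(\F_0\cup\F_1,L)$ works for
$S$.

Let $I\in\F_0$ and $J\in\F_1$. Then $J$ lives in $X_{\perp I}$, so
$J\not\subseteq I$ and $I\not\ll J$. Also $\mu(J)<\mu(I)$. This gives (A1) and
(A2). Condition (A3) is immediate. Condition (A4) holds for the members of $\F_1$
by induction. For those of $\F_0$, take any $x$ in the tail given by
Lemma~\ref{lem-line}. The value of the pair is
$(\om^\gamma\cdot k)\oplus\w(S_{\perp\F_0})=\w(S)$.
\end{proof}

\begin{remark}
Started at $S=X$, the recursion uses only information about the individual
factors. Indeed,
\[
X_{\perp I}=\bigcup_{i,j}\{x\in X: x_i\notin I_i\text{ and }x_j
\text{ does not bound }I_j\}.
\]
So each set it meets is an explicit finite union of products of convex sets.
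Covering each of these convex sets by pure tails, inside its own factor, produces
the cells from which $\M$ is read.
\end{remark}

\begin{remark}\label{rem-remainder}
Remainders occur even when all the factors are infinite. For an infinite wpo $A$
and a finite poset $F$, the disjoint sum $\om\sqcup F$ satisfies
\[
\w(A\times(\om\sqcup F))=\w(A\times\om)\oplus\w(A\times F).
\]
Since $\oplus$ is cancellative, any formula for products of infinite wpos
determines all the ordinals $\w(A\times F)$. These are invariants of $A$ alone.
They extend $\w(A)$ in the way that the Greene--Kleitman numbers (\cite{GK})
extend the width of a finite poset.
\end{remark}

\section{Applications}\label{sec-app}

\subsection{A formula by slices}

The first application has the shape of Vialard's formula. We replace
indecomposable ordinals by infinite pure wpos, and we let any finite poset index
them.

Let $n\ge2$, and let $A_i=\sum_{p\in P_i}B_{i,p}$ be a lexicographic sum of
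infinite pure wpos along a finite poset $P_i$. For $s\in P=\prod_iP_i$, define the
slice $X_s\eqdef\prod_iB_{i,s(i)}$. It is a cell, and Theorem~\ref{thm-local}
gives its width. Write $s\prec t$ if $s(i)<t(i)$ for all $i$.

\begin{theorem}\label{thm-slices}
We have $\w(A_1\times\dots\times A_n)=\max_G\bigoplus_{s\in G}\w(X_s)$, where $G$
ranges over the subsets of $P$ such that, for all $s,t\in G$,
\[
s\not\prec t\qquad\text{and}\qquad s\le t\implies\w(X_s)\ge\w(X_t).
\]
\end{theorem}
\begin{proof}
The ideal $I_s=\dn X_s$ is spread and equals $\bigcup_{t\le s}X_t$. Its set of
upper bounds is $\bigcup_{t\succ s}X_t$, since an infinite pure wpo has no greatest
element. So the conditions on $G$ say that $(\{I_s:s\in G\},\emptyset)$ is
admissible.

Let $S$ be a non-empty convex union of slices. By Lemmas~\ref{lem-cover}(b) and
\ref{lem-cell}, the heaviest ideals living in $S$ are of the form $I_s$. Hence the
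sets $S_{\perp\F}$ in Equation~\eqref{eq-rec} are again unions of slices. The
optimal pair built in the proof of Theorem~\ref{thm-main} therefore uses only
ideals $I_s$, and has $L=\emptyset$.
\end{proof}

For limit ordinals in Cantor normal form, $\w(X_s)$ is non-increasing in $s$. A set
$G$ meets each diagonal $\{s+(j,\dots,j):j\in\mathbb Z\}$ at most once, so the
lowest slices of the diagonals form an optimal $G$. They are the grounded slices
of \cite{Via}.

\begin{example}
Let $A=(\om^2\sqcup\om)+\om^2$, with summands indexed by $a,c,u$ in this order, and
let $B=\om+\om$, with summands indexed by $0,1$. The four slices that use $a$ or
$u$ have width $\om^2$, and the other two have width $\om$. Since
$(a,0)\prec(u,1)$, a set $G$ contains at most three of the former. If it contains
three, then it contains $(u,0)$, which excludes $(c,0)$. So
$G=\{(a,0),(a,1),(u,0),(c,1)\}$ is optimal, and
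$\w(A\times B)=\om^2\cdot3+\om$. The last term comes from a summand that
contributes nothing to $\mot(A)=\om^2\cdot2$.
\end{example}

\subsection{Wpos of finite width, their sums and products}

Call a wpo \emph{regular} if each of its ideals of infinite weight has a cell.

\begin{theorem}\label{thm-regular}
The class of regular wpos contains all wpos of finite width. It is closed under
finite cartesian products, lexicographic sums along finite posets, and convex
subsets. Every regular wpo $X$ satisfies
\[
\w(X)=\max_\F\bigoplus_{I\in\F}\mu(I),
\]
where $\F$ ranges over the finite sets of ideals, each principal or of infinite
weight, that satisfy \textup{(A1)} and \textup{(A2)}.
\end{theorem}
\begin{proof}
A wpo of finite width has no ideal of infinite weight. In a product, a spread ideal
has a cell by Theorem~\ref{thm-local}, and any other ideal has a tail isomorphic to
an ideal of a factor. In a finite sum, every ideal lives in a summand. With
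Remark~\ref{rem-local}, this gives the closure properties.

The lower bound is Proposition~\ref{prop-lower} with $L=\emptyset$. For the
converse, we find a suitable family of value $\w(S)$ living in each convex
$S\subseteq X$. By Lemma~\ref{lem-cover}(a), $S$ is a finite union of cells of
infinite width and sets of finite width. If there is no such cell, we take the
principal ideals generated by a largest antichain of $S$.

Otherwise, by Lemmas~\ref{lem-cover}(b) and \ref{lem-cell}, the ideals living in $S$
have a largest weight $\om^\gamma$, attained only by ideals of these cells.
Lemma~\ref{lem-descent} applies with $R=\emptyset$. Let $\F_0$ attain the maximum in
Equation~\eqref{eq-rec}. No ideal of weight $\om^\gamma$ lives in $S_{\perp\F_0}$,
since it could be added to $\F_0$. By induction on $\gamma$, or by the finite-width
case, there is a suitable family $\F_1$ for $S_{\perp\F_0}$. Then $\F_0\cup\F_1$ has
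value $\w(S)$, and it satisfies (A1) and (A2) as in the proof of
Theorem~\ref{thm-main}.
\end{proof}

In a product of wpos of finite width, the ideals of infinite weight are the spread
ones, and no component is fat. All the weights in this formula then depend on
degrees alone. Products of ordinals, finite or infinite, are the case where the
factors have width $1$.

\subsection{Product with a pure wpo}

When one factor is infinite and pure, the recursion does not branch and the
maximum disappears.

Let $B$ be an infinite pure wpo and let $A$ be any wpo. For a non-principal ideal
$I$ of $A$, let $\nu(I)\eqdef\mu(I\times B)$. Let $\E$ be the set of non-principal
ideals $I$ such that $\nu(J)\le\nu(I)$ for every non-principal ideal $J\supseteq I$.
Let $A_0$ be the set of points of $A$ that lie in no non-principal ideal. Note that
$A_0$ is empty if $A$ has no maximal element.

\begin{theorem}\label{thm-pure}
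The sets $\E$ and $A_0$ are finite, and
\[
\w(A\times B)=\Bigl(\bigoplus_{I\in\E}\nu(I)\Bigr)\oplus\w(A_0\times B).
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm-rec} to $S=U\times B$, where $U$ is an upset of $A$. A spread
ideal $I\times J$ lives in the cell $T\times B$, where $T$ is a pure tail of $I$. So
it is lighter than $I\times B$ unless $J=B$. Hence $\M$ consists of the ideals
$I\times B$ where $I$ maximises $\nu$ among the non-principal ideals meeting $U$. As
$B$ has no greatest element, the members of $\M$ have no upper bound. Thus $\M$ is
free, and $S_{\perp\M}=U'\times B$, where $U'$ is the upset obtained by removing these
ideals $I$ from $U$.

Start with $U=A$ and iterate. After finitely many steps $U$ meets no non-principal
ideal, so $U=A_0$. This set is finite by Lemma~\ref{lem-cover}(a).

It remains to identify the selected ideals. If $I$ is selected at a step $U$, then
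every ideal containing $I$ meets $U$, so $I\in\E$. Conversely, let $I\in\E$ and
consider the last step at which $I$ meets $U$. Then $I$ is covered by the ideals
selected up to and including that step, so it is included in one of them, say $J$.
Since $I$ meets $U$, the ideal $J$ was not selected earlier. Now $\nu(I)\ge\nu(J)$,
so $I$ is selected together with $J$.
\end{proof}

For $B=\Nat^m$, a single invariant of $A$ suffices. Let $e(I)=d(I)+1$ if $I$ is fat,
and $e(I)=d(I)$ otherwise. Define
\[
\mot^+(A)\eqdef\bigoplus_I\om^{e(I)},
\]
where $I$ ranges over the ideals of $A$ such that $e(J)\le e(I)$ for all ideals
$J\supseteq I$.

\begin{corollary}\label{cor-N}
For every wpo $A$ this sum has finitely many terms, and
$\w(A\times\Nat^m)=\mot^+(A)\otimes\om^{m-1}$ for all $m\ge1$.
\end{corollary}
\begin{proof}
A non-principal ideal of $\Nat^m$ either has a tail that is a chain, or is spread
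and fails $(*)$. So none is full, and none is fat. Hence $\Nat^m$ is pure of degree
$m$, and Theorem~\ref{thm-local} gives $\nu(I)=\om^{e(I)}\otimes\om^{m-1}$. The
ideals in the sum are therefore the members of $\E$ and the ideals $\dn a$ with
$a\in A_0$. Finally, $\w(A_0\times\Nat^m)=\om^{m-1}\cdot|A_0|$, as is known for every
finite poset (\cite{AP}).
\end{proof}

\begin{example}
With $H$ as in Example~\ref{ex-H}, we obtain:
\[
\begin{array}{c|ccccc}
A & H+H & H+\om & \om+H & H+\om^2 & H\cdot\om\\\hline
\w(A\times\om) & \om^2\cdot2 & \om^2+\om & \om^2 & \om^2\cdot 2 & \om^3
\end{array}
\]
The first two columns agree with the example by which \cite{Via} shows that the
classical invariants are not enough.
\end{example}

\subsection{When the width reaches the maximal order type}

Call an ideal \emph{essential} if it is included in no ideal of larger degree. The
next lemma restates, in terms of ideals, the classical decomposition of a wpo along
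the normal form of its maximal order type (cf.\ \cite{dJP}). We include the proof
because we reuse it.

\begin{lemma}\label{lem-essential}
A wpo $X$ has finitely many essential ideals, and $\mot(X)$ is the natural sum of
$\om^{d(I)}$ over them.
\end{lemma}
\begin{proof}
We use induction on $\mot(X)$, and assume $X\ne\emptyset$. Cover $X$ by finitely many
tails of distinct ideals, each attaining both the degree and the weight of its ideal.
By Lemmas~\ref{lem-cover}(b) and \ref{lem-degree}, there is a largest degree $\alpha$,
attained by finitely many ideals $I_1,\dots,I_k$, and
\[
X=T_1\cup\dots\cup T_k\cup N,\qquad
\mot(T_j)=\om^\alpha,\quad\w(T_j)=\mu(I_j),\quad\mot(N)<\om^\alpha,
\]
where $T_j$ is a tail of $I_j$. Let $D=\bigcup_jI_j$ and $U=X\setminus D\subseteq N$.

For $x\in I_j$, the set $(T_j)_{\not\ge x}$ is a proper downset of $T_j$, so
$\mot(D_{\not\ge x})<\om^\alpha\cdot k$. Hence $\mot(D)\le\om^\alpha\cdot k$. If we
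number the $I_j$ compatibly with inclusion, each $I_j\setminus\bigcup_{i<j}I_i$ is a
tail of $I_j$, so $\mot(D)\ge\om^\alpha\cdot k$. Since $\mot(U)<\om^\alpha$, the
bounds $\mot(D)+\mot(U)\le\mot(X)\le\mot(D)\oplus\mot(U)$ coincide.

By Remark~\ref{rem-local}, the essential ideals of an upset correspond to the
essential ideals of $X$ that meet it. Those that do not meet $U$ are
$I_1,\dots,I_k$. We conclude by applying the induction hypothesis to $U$.
\end{proof}

\begin{theorem}\label{thm-wo}
A wpo $X$ satisfies $\w(X)=\mot(X)$ iff every essential ideal is full and has no
upper bound outside itself.
\end{theorem}
\begin{proof}
$(\Leftarrow)$ If $I\ll J$ and $I\ne J$, then $I$ has an upper bound in
$J\setminus I$. So the essential ideals form a free set. They satisfy (A2) because
they are full and essential. Proposition~\ref{prop-lower} and
Lemma~\ref{lem-essential} give $\w(X)\ge\mot(X)$.

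$(\Rightarrow)$ Keep the notation of the previous proof. From
\[
\w(X)\le\w(D)\oplus\w(U)\le\mot(D)\oplus\mot(U)=\mot(X)
\]
we get $\w(D)=\om^\alpha\cdot k$ and $\w(U)=\mot(U)$. Since
$\w(D)\le\bigl(\bigoplus_j\mu(I_j)\bigr)\oplus\w(N)$, every $I_j$ is full. The other
essential ideals are full by induction, applied to $U$.

Now suppose that an essential ideal $I$ has a non-empty set $V$ of upper bounds
outside $I$. Every antichain avoids $I$ or avoids $V$. By Lemma~\ref{lem-trees}(a),
\[
\w(X)=\max\bigl(\w(X\setminus I),\w(X\setminus V)\bigr).
\]
We have $\mot(X\setminus V)<\mot(X)$ because $X\setminus V$ is a proper downset. We
have $\mot(X\setminus I)<\mot(X)$ because the sum of Lemma~\ref{lem-essential} for the
upset $X\setminus I$ loses the term of $I$. Hence $\w(X)<\mot(X)$.
\end{proof}

Degrees add, so the essential ideals of a product are the products of essential
ideals. Theorem~\ref{thm-local} says which spread ones are full. This turns
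Theorem~\ref{thm-wo} into a criterion on the factors. We state it for factors
without maximal elements, where it is shortest.

\begin{corollary}
Let $A_1,\dots,A_n$, with $n\ge2$, be non-empty wpos without maximal elements. Their
product satisfies $\w=\mot$ iff both of the following hold:
\begin{itemize}
\item in some factor, no essential ideal has an upper bound;
\item every choice of essential ideals $I_1,\dots,I_n$ of the factors satisfies $(*)$.
\end{itemize}
\end{corollary}
\begin{proof}
Every point of a factor starts a strictly increasing sequence, so it lies in a
non-principal ideal. Thus the essential ideals of the factors are non-principal.
Their products are spread, and contain none of their own upper bounds. Such a
product is bounded iff all its components are, and it is full iff $(*)$ holds.
\end{proof}

For limit ordinals, these conditions say that one factor is indecomposable and that
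two factors have only infinite exponents. This is the criterion of Theorem 7.1 of
\cite{Via}.

\section{Conclusion}

Theorems~\ref{thm-local}, \ref{thm-main} and \ref{thm-rec} extend the results of
\cite{Abr} and \cite{Via} from ordinals to arbitrary wpos, and from products to their
convex subsets. The interaction between infinite factors is described by the degrees
and the fatness of their ideals, together with inclusion and upper bounds.

What remains of the question of \cite{DSS} concerns one wpo at a time: the width of
subsets of $A\times F$ with $F$ finite. For regular $A$, Theorem~\ref{thm-regular}
handles the convex ones. It would be useful to know whether finite words, trees and
multisets over a regular wpo are again regular.

\end{document}
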